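\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Meeting deadlines with fixed priorities is $\Pi_2^p$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  The fixed-priority schedulability problem asks whether periodic tasks, run
  preemptively on one processor in a given order of priority, meet all their
  deadlines. If all tasks start together and no deadline exceeds its period,
  the problem is $NP$-complete and has a pseudo-polynomial algorithm. The two
  classical extensions, studied by Leung and Whitehead in 1982 and by Lehoczky
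  in 1990, have not been classified:
  \begin{quote}
    How hard is schedulability if tasks may start at different times, or if
    deadlines may exceed periods?
  \end{quote}
  We prove that both extensions are $\Pi_2^p$-complete. This holds for
  rate-monotonic priorities, and a single late-starting task or a single
  slightly extended deadline is enough. The proof adapts the pulse functions
  with which Eisenbrand and H\"ahnle encoded arithmetic progressions in the
  lattice points of a translated polygon.

  We also show that the problem for sporadic tasks with arbitrary deadlines is
  $coNP$-complete when all numbers are written in unary. Hence it has no
  pseudo-polynomial algorithm unless $P=NP$.
\end{abstract}

\section{Introduction}

Fixed-priority scheduling is a standard way to share a processor among
recurring real-time tasks. Its theory goes back to Liu and
Layland~\cite{LL73}. A \emph{task} has an offset $O_i\geq 0$, an execution time
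$C_i>0$, a relative deadline $D_i>0$ and a period $T_i>0$. It releases a job at
each of the times $O_i,O_i+T_i,O_i+2T_i,\dots$. The job needs $C_i$ units of
processor time within $D_i$ time units of its release. At every moment the
processor works on the oldest unfinished job of the task of highest priority
that has one. We study the following problem.
\begin{quote}
  \textsc{Fixed-Priority Schedulability}

  \begin{tabular}{ll}
    Given: & tasks $(O_i,C_i,D_i,T_i)$ with integer parameters, by decreasing priority\\
    Decide: & does every job meet its deadline?
  \end{tabular}
\end{quote}
The \emph{utilization} of a task set is $\sum_i C_i/T_i$. The set is
\emph{synchronous} if all offsets are $0$. A deadline is \emph{implicit} if
$D_i=T_i$ and \emph{constrained} if $D_i\leq T_i$. Priorities are
\emph{rate-monotonic} if the periods are listed in non-decreasing order. For
\emph{sporadic} tasks, $T_i$ is only a lower bound on the time between two
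releases. This model is equivalent to the synchronous one, see
Lemma~\ref{lem:tests}.

For synchronous tasks with constrained deadlines, the test of Joseph and
Pandya~\cite{JP86} runs in pseudo-polynomial time and places the problem in
$NP$. Eisenbrand and Rothvo{\ss}~\cite{ER08} showed that response times are
$NP$-hard to compute, and Ekberg and Yi~\cite{EY17} proved that the decision
problem itself is $NP$-complete. For the competing policy \emph{earliest
deadline first}, the problem is strongly $coNP$-complete with or without offsets
and long deadlines~\cite{BRH90,ER10,EY15a}.

Two cases of the fixed-priority problem have remained unclassified, see the
overviews in~\cite{EY22,EB21}. The first is that of tasks with offsets. It is
$coNP$-hard by Leung and Whitehead~\cite{LW82}, strongly so by~\cite{BRH90}, and
$NP$-hard by~\cite{EY17}. The second is that of synchronous or sporadic tasks
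with arbitrary deadlines. Here Lehoczky~\cite{Leh90} gave an exact test that
takes exponential time, and there is an approximation scheme with respect to the
processor speed~\cite{FB05}. To our knowledge, the only known lower bound is the
weak $NP$-hardness of~\cite{EY17}, which excludes neither membership in $NP$ nor
a pseudo-polynomial algorithm. The recent hardness results for pinwheel
scheduling~\cite{KM26,KLS26,Fot26} concern a different question, in which the
schedule may be chosen freely.

\subsubsection*{Contributions of this paper}

We show that both cases are $\Pi_2^p$-complete. Unless $NP=coNP$, there are thus
no short certificates for either answer, and neither case can be rewritten in
polynomial time as the feasibility or infeasibility of an integer program.

The idea comes from a problem about lattice points. Eisenbrand and
H\"ahnle~\cite{EH13} proved that it is $NP$-hard to minimize the number of
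integer points in a translated polygon; see also~\cite{NP21}. As a trapezoid
slides, one of its slanted edges loses lattice points and the other one gains
them. The net effect is a \emph{pulse function}, which detects an arithmetic
progression, and stacking trapezoids adds such functions. In our setting a task
plays the role of an edge and a pair of tasks plays the role of a trapezoid. A
processor adds the pulses by itself, and the time available to a job of low
priority is determined by their minimum over a window. This minimum is the
existential quantifier. The universal quantifier ranges over the jobs, and the
main work is to make one pulse depend on both.

We borrow three further devices. Truth assignments are encoded by residues
modulo primes, as in Stockmeyer and Meyer~\cite{SM73}. Periods are tuned by
Diophantine approximation, in the tradition of~\cite{Lag85,ER08,ER10}. Tasks
with geometrically growing periods keep the utilization low, in the spirit of
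Ekberg and Yi~\cite{EY15b}.

\bigskip

\noindent
Our second result is that the case of sporadic tasks with arbitrary deadlines is
strongly $coNP$-hard, which rules out a pseudo-polynomial test unless $P=NP$.

Two subcases with utilization at most a constant $c<1$ are not settled here:
sporadic tasks with arbitrary deadlines, for which Lehoczky's test is
pseudo-polynomial, and rate-monotonic tasks with offsets and implicit deadlines
when $c>\ln 2$.

\section{Fixed-priority schedulability is $\Pi_2^p$-complete}

The goal of this section is the following theorem.

\begin{theorem}
  \label{thm:main}
  \textsc{Fixed-Priority Schedulability} is in $\Pi_2^p$. It is $\Pi_2^p$-hard
  for rate-monotonic priorities under each of the following restrictions.
  \begin{enumerate}
  \item[(a)] All deadlines are implicit, and only the last task has a non-zero
    offset.
  \item[(b)] The tasks are synchronous (or sporadic). All deadlines are implicit
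    except that of the last task, which exceeds its period by at most one percent.
  \item[(c)] All deadlines are constrained, and the utilization is at most $c$,
    for any fixed $c>0$.
  \end{enumerate}
\end{theorem}

The constructions in this section use rational parameters of polynomial size.
Multiplying by a common denominator makes them integral. We write $\{x\}$ for
the fractional part of $x$.

\subsection{Tasks and their sawtooth functions}

The two lemmas in this subsection are standard, compare~\cite{Leh90}, and we do
not claim the upper bound in Theorem~\ref{thm:main} as new. We include proofs
because we need the precise statements.

Fix a task with parameters $(O,C,D,T)$. Let $n(s,r)$ be the number of its
releases in $[s,r]$, and let $W(s,t)$ be the work that the tasks of higher
priority release in $[s,t)$. Consider the inequality
\begin{equation}
  \label{eq:overload}
  W(s,t)+C\,n(s,r)>t-s.
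\end{equation}

\begin{lemma}
  \label{lem:witness}
  Consider the job released at time $r$, in any periodic or sporadic release
  pattern. If it misses its deadline, then there is a release time $s\leq r$ of
  some task such that \eqref{eq:overload} holds for all $t\in[s,r+D]$. If it
  finishes at time $t$, then \eqref{eq:overload} fails for every $s\leq r$.
\end{lemma}
\begin{proof}
  Ignore the tasks of lower priority. Let $s\leq r$ be the latest time at which
  all jobs released before $s$ are finished. This is a release time. If the job
  misses its deadline and $t\in[s,r+D]$, then the processor spends all of
  $[s,t]$ on work counted on the left of \eqref{eq:overload}, and it does not
  complete this work. If the job finishes at time $t$, then for every $s\leq r$
  all the work counted on the left has been done within $[s,t]$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
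  If the utilization exceeds $1$, some deadline is missed. Assume that it does
  not. Call a task together with integers $s\leq r$ a \emph{witness} if the task
  releases a job at $r$ and \eqref{eq:overload} holds for all integers
  $t\in[r,r+D]$. Finishing times are integers, so by Lemma~\ref{lem:witness} a
  deadline is missed if and only if a witness exists.

  Let $Y$ be the product of the periods, and extend all release sequences
  periodically to $-\infty$. This destroys no witness. Conversely, a witness for
  the extension becomes a real one when shifted by a large multiple of $Y$. In
  the extension we may assume $0\leq s<Y$. If $s+Y\leq r$, we may replace $s$ by
  $s+Y$, because the right side of \eqref{eq:overload} drops by $Y$ and the left
  side by at most $Y$. Thus it suffices to consider $0\leq s\leq r<2Y$. All
  quantified numbers now have polynomial size, and \eqref{eq:overload} can be
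  evaluated in polynomial time.
\end{proof}

For a synchronous task set $H$, put
\[
  S(t)=t-\sum_{i\in H}C_i\lceil t/T_i\rceil,
  \qquad
  M(x)=\max_{0\leq t\leq x}S(t).
\]

\begin{lemma}
  \label{lem:tests}
  Add a task $(O,C,D,T)$ below $H$.
  \begin{enumerate}
  \item If $O=0$, it meets all deadlines if and only if
    $M((q-1)T+D)\geq qC$ for all integers $q\geq1$. In that case it also meets
    them in every sporadic release pattern.
  \item If $D\leq T$, it meets all deadlines if and only if $M(r+D)-M(r)\geq C$
    for each of its release times $r$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Necessity is Lemma~\ref{lem:witness} with $s=0$. Suppose that the
  condition holds and that the job released at $r$ misses its deadline in some
  sporadic pattern. Take $s$ from Lemma~\ref{lem:witness}, let $q=n(s,r)$, and
  choose $t'\in[0,(q-1)T+D]$ with $S(t')\geq qC$. Then $t=s+t'\leq r+D$ and
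  $W(s,t)\leq t'-S(t')$, so \eqref{eq:overload} fails, a contradiction.

  (2) The time that $H$ leaves idle in $[0,x]$ is at least $S(t)$ for every
  $t\in[0,x]$. Equality holds for the last $t\leq x$ at which all earlier jobs
  of $H$ are finished. So this idle time is $M(x)$. The claim follows because
  the intervals $[r,r+D)$ are disjoint.
\end{proof}

Suppose that $H$ has utilization $1-\sigma<1$. Then $S(t)=\sigma t-\Phi(t)$,
where
\[
  \Phi(t)=\sum_{i\in H}C_i\{-t/T_i\}
\]
is a sum of sawtooth functions, one for each task. For $x\geq0$ it follows that
\begin{equation}
  \label{eq:gamma}
  M(x)=\sigma x-\Gamma(x),
  \qquad\text{where}\qquad
  \Gamma(x)=\min_{u\geq0}\big(\sigma u+\Phi(x-u)\big).
\end{equation}
Values $u>x$ do not affect the minimum, since $\Phi\geq0$ and $\Phi(0)=0$. Every
common multiple of the periods is a period of $\Gamma$.

\subsection{From formulas to deadlines}

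We reduce from the following $\Pi_2^p$-complete problem~\cite{Sto76,Wra76}.
\begin{quote}
  $\forall\exists$\textsc{-3Sat}

  \begin{tabular}{ll}
    Given: & a CNF formula $\psi(y_1,\dots,y_k,z_1,\dots,z_m)$, three distinct variables per clause\\
    Decide: & $\forall y\ \exists z:\ \psi(y,z)$
  \end{tabular}
\end{quote}
We assume that $m\geq1$ and that there is at least one clause. Add a new
universal variable $y_0$ to every clause as a positive literal. This does not
change the answer. Let $p_0<\dots<p_k$ be the first $k+1$ primes. An integer $q$
defines an assignment $y(q)$, in which $y_i$ is true if and only if $p_i$
divides $q$. Let $v(q)$ be the minimum over $z$ of the number of clauses violated
by $(y(q),z)$. Then $v(0)=0$, the function $v$ has period $p_0\cdots p_k$, and by
the Chinese remainder theorem we have a Yes-instance if and only if $v\equiv0$.

The next theorem says that $\Gamma$ can simulate $v$. It is proved in
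Section~\ref{sec:pulses}.

\begin{theorem}
  \label{thm:encoding}
  Given $\psi$ and a rational $0<c\leq1/2$, one can compute in polynomial time a
  synchronous task set $H$ of utilization at most $c$ and positive rationals
  $K,x_0,T$ such that, with $x_q=x_0+qT$,
  \[
    |\Gamma(x_q)-K-v(q)|\leq1/8\qquad\text{for all integers }q\geq0.
  \]
  Moreover, $Z=\sum_{i\in H}C_i$ satisfies $\max\{1,K\}\leq Z\leq x_0/100$, all
  periods in $H$ are at most $x_0/100$, and $x_0\leq T/100$.
\end{theorem}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
  Give the tasks of $H$ implicit deadlines and rate-monotonic priorities. They
  meet their deadlines by Lemma~\ref{lem:tests}(1), because
  \[
    \sum_{j\leq i}C_j\lceil qT_i/T_j\rceil\leq 2qT_i\sum_{j\leq i}C_j/T_j\leq qT_i .
  \]
  Let $1-\sigma$ be the utilization of $H$, so that $\sigma\geq1/2$.

  \medskip\noindent(a)
  Append a task with offset $x_0$, period and deadline $T$, and execution time
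  $\sigma T-1/2$. By Lemma~\ref{lem:tests}(2) and \eqref{eq:gamma}, it meets all
  deadlines if and only if
  \begin{equation}
    \label{eq:step}
    \Gamma(x_{q+1})-\Gamma(x_q)\leq1/2
  \end{equation}
  for all $q\geq0$. If $v\equiv0$, the left side is at most $1/4$. Otherwise,
  since $v(0)=0$, there is a $q\geq0$ with $v(q)=0<v(q+1)$. For this $q$ the
  left side is at least $3/4$.

  \medskip\noindent(c)
  We may assume that $c\leq1$ is rational. Construct $H$ with utilization at
  most $c/2$. Append the same task, but with period $\kappa T$ for a prime
  $\kappa>\max\{p_k,2/c\}$, and keep its deadline $T$. The total utilization is
  at most $c$. Now \eqref{eq:step} is required only for the multiples $q$ of
  $\kappa$. These meet every residue class modulo $p_0\cdots p_k$, so the
  argument of (a) applies.

  \medskip\noindent(b)
  Append two tasks with offset $0$ and period $T$. The first has deadline $T$
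  and execution time $C_0=\sigma x_0-K-1/2>0$. The second has deadline $T+x_0$
  and execution time $C=\sigma T-C_0$. Note that
  $C\geq\sigma(T-x_0)\geq Z$. The first task meets its deadlines, since
  $M(qT)\geq\sigma qT-Z\geq qC_0$ for $q\geq1$. By Lemma~\ref{lem:tests}(1), the
  second task meets its deadlines if and only if for each $q\geq1$ there is a
  $t\in[0,x_q]$ with
  \begin{equation}
    \label{eq:last}
    S(t)-C_0\lceil t/T\rceil\geq qC.
  \end{equation}

  If $v(q)=0$, then $M(x_q)\geq\sigma x_q-K-1/8>\sigma qT+C_0$. A point $t$ that
  attains $M(x_q)$ has $\lceil t/T\rceil\leq q+1$, so it satisfies
  \eqref{eq:last}.

  If $v(q)\geq1$, then $M(x_q)\leq\sigma x_q-K-7/8<\sigma qT+C_0$. Hence no
  $t\in(qT,x_q]$ satisfies \eqref{eq:last}. For $t\leq qT$, the left side of
  \eqref{eq:last} is at most $Ct/T-\Phi(t)$, which reaches $qC$ only if $t=qT$
  and $\Phi(qT)=0$. But then $qT$ is a common multiple of the periods in $H$,
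  and $\Gamma(x_q)=\Gamma(x_0)$. This is impossible because $v(q)\geq1$ and
  $v(0)=0$.
\end{proof}

The problem stays $\Pi_2^p$-hard if we ask whether \emph{some} order of
priorities meets all deadlines. Indeed, in each case the execution time of the
last task exceeds twice every period in $H$, so it must stay below $H$, and the
order of the tasks above it does not affect it. In (b) one could still put the
task with execution time $C_0$ at the bottom. Its first job then needs some
$t\leq T$ with $S(t)\geq C_0+C=\sigma T$. This forces $\Phi(T)=0$, so that
$\Gamma(x_q)$ is constant and $v\equiv0$.

\subsection{Pulse functions and the choice of periods}
\label{sec:pulses}

A \emph{profile} is a function
\[
  f(u)=\sigma u+\sum_i C_i\{\omega_iu+\varphi_i\},\qquad u\geq0,
\]
with weights $C_i>0$, frequencies $\omega_i>0$, phases $\varphi_i\in\R$ and
$\sigma=1-\sum_iC_i\omega_i>0$. It is lower semicontinuous and satisfies
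$f(u)\geq\sigma u$, so it attains its minimum, and it does so at some
$u\leq\sum_iC_i/\sigma$. By \eqref{eq:gamma}, $\Gamma(x)$ is the minimum of the
profile with $\omega_i=1/T_i$ and $\varphi_i=-x/T_i$.

We will first build profiles with phases of our choice and then imitate them by
synchronous tasks. This takes two lemmas.

\begin{lemma}
  \label{lem:tuning}
  Let $\omega_0$, $\gamma_1,\dots,\gamma_d$ and $L_1,\dots,L_d>0$ be rationals
  with $L_{j+1}\geq2L_j$. One can compute in polynomial time a rational
  $\omega\in[\omega_0,\omega_0+2/L_1]$ such that
  \[
    \omega L_j\equiv\gamma_j+e_j\pmod 1,
  \]
  where $0\leq e_j\leq2L_j/L_{j+1}$ for $j<d$, and $e_d=0$.
\end{lemma}
\begin{proof}
  Start with $\omega=\omega_0$. For $j=1,\dots,d$, increase $\omega$ by less
  than $1/L_j$ to a solution of $\omega L_j\equiv\gamma_j$. The steps after the
  $j$-th add at most $2/L_{j+1}$ in total.
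\end{proof}

\begin{lemma}
  \label{lem:perturb}
  Let $f$ and $f'$ be profiles with the same number of terms, and let
  $u^*$ be at least $\sum_iC_i/\sigma$ and $\sum_iC_i'/\sigma'$. Suppose that
  \[
    |\sigma-\sigma'|u^*+\sum_i|C_i-C_i'|\leq\eta
    \qquad\text{and}\qquad
    |\omega_i-\omega_i'|u^*+|\varphi_i-\varphi_i'|\leq\eta\min\{\omega_i,\omega_i'\}
  \]
  for all $i$. Then $|\min f-\min f'|\leq3\eta$.
\end{lemma}
\begin{proof}
  Let $u\leq u^*$ minimize $f$. The number $\omega_i'(u+\eta)+\varphi_i'$
  exceeds $\omega_iu+\varphi_i$ by an amount in $[0,2\eta\omega_i']$. Since
  $\{a+b\}\leq\{a\}+b$ for $b\geq0$,
  \[
    f'(u+\eta)\leq\sigma'(u+\eta)+\sum_iC_i'\{\omega_iu+\varphi_i\}+2\eta(1-\sigma')
    \leq f(u)+3\eta .
  \]
  The other inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
  We construct profiles $f_q$ whose weights and frequencies do not depend on
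  $q$, and whose phases are affine functions of $q$. The index $q$ will carry
  the universal variables, and the digits of $u$ will carry the existential ones.

  \medskip\noindent\emph{Pulses.}
  Consider a clause. Let $P$ be the product of the at most four primes of its
  universal variables. Let $\ell(z)=\ell_0+\sum_j\ell_jz_j\in\{0,1,2,3\}$ be the
  number of its existential literals that are true under $z\in\{0,1\}^m$. We
  create one \emph{pulse} for every residue $r\in\{0,\dots,P-1\}$ such that
  $y(r)$ makes all universal literals of the clause false. For this pulse, put
  \[
    \theta(q,z)=\frac{4(q-r)+\ell(z)}{4P},\qquad h=\frac1{8P}.
  \]
  Then $\theta(q,z)$ is an integer if and only if $q\equiv r\pmod P$ and
  $\ell(z)=0$. Thus a violated clause has exactly one pulse with $\theta\in\Z$,
  and a satisfied clause has none. Since $\theta$ is a multiple of $2h$,
  \begin{equation}
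    \label{eq:pulse}
    \{\theta-h\}+\{-\theta-h\}=1-2h+
    \begin{cases}1&\text{if }\theta\in\Z,\\0&\text{otherwise.}\end{cases}
  \end{equation}
  The two terms on the left correspond to the two slanted edges of a trapezoid
  in~\cite{EH13}.

  Let $\nu\geq2$ be twice the number of pulses and let $P^*$ be the largest $P$.
  Both are polynomial in the size of $\psi$. Put
  \[
    N=\lceil100\,\nu(m+\nu)P^*/c\rceil .
  \]
  For each pulse and each sign $\pm$, the profile $f_q$ gets a term with weight
  $1$ and phase $\pm\theta(q,0)-h$. Its frequency $\omega\in[1/N,3/N]$ is given
  by Lemma~\ref{lem:tuning} with $\omega_0=1/N$, $L_j=N^j$ and
  $\gamma_j=\pm\ell_j/(4P)$ for $j=1,\dots,m$. Let $\Pi_q(u)\in[0,\nu]$ be the
  sum of these $\nu$ terms. Suppose that
  \begin{equation}
    \label{eq:good}
    u=u_0+\sum_{j=1}^mz_jN^j,\qquad z\in\{0,1\}^m,\quad0\leq u_0\leq2\nu .
  \end{equation}
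  The argument of such a term is then congruent to $\pm\theta(q,z)-h+e$ modulo
  $1$, where
  \[
    0\leq e\leq\frac{2m+6\nu}N\leq\frac{3}{100\,\nu P^*}<h .
  \]
  As $\pm\theta-h$ is at distance at least $h$ from $\Z$, the error raises the
  fractional part by exactly $e$. Let $K_1$ be the sum of $1-2h$ over all
  pulses, and let $V(q,z)$ be the number of clauses violated by $(y(q),z)$. By
  \eqref{eq:pulse},
  \begin{equation}
    \label{eq:pi}
    0\leq\Pi_q(u)-K_1-V(q,z)\leq1/16\qquad\text{for all $u$ as in \eqref{eq:good}.}
  \end{equation}

  \medskip\noindent\emph{Digits.}
  We add $m$ terms that force a minimizer to have the form \eqref{eq:good}. Let
  $1-\rho\leq3\nu/N$ be the sum of the $\nu$ frequencies chosen so far. For
  $j=1,\dots,m$, the new term has weight
  \[
    B_j=\rho(1-1/N)^{j-1}N^j,
  \]
  frequency $N^{-j-1}$ and phase $-1/N$. By induction,
  \begin{equation}
    \label{eq:rates}
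    \rho-\sum_{j<i}B_jN^{-j-1}=\rho(1-1/N)^{i-1}\qquad\text{for }1\leq i\leq m+1 .
  \end{equation}
  So the linear coefficient of $f_q$ is
  $\bar\sigma=\rho(1-1/N)^m\geq1-(3\nu+m)/N\geq1/2$. Expanding the fractional
  parts of the new terms gives $f_q=g+K_2+\Pi_q$, where
  $K_2=(1-1/N)\sum_jB_j$ and
  \[
    g(u)=\rho u-\sum_{j=1}^mB_j\Big(\Big\lfloor\frac{u-N^j}{N^{j+1}}\Big\rfloor+1\Big).
  \]
  Figure~\ref{fig:digits} shows an example.

\begin{figure}
  \begin{center}
    \begin{tikzpicture}[xscale=0.27,yscale=0.15]
      \draw[->] (0,0) -- (43,0) node[right] {$u$};
      \draw[very thick] (0,0) -- (4,4);
      \draw[very thick] (4,0) -- (16,12);
      \draw[very thick] (16,0) -- (20,4);
      \draw[very thick] (20,0) -- (36,16);
      \draw[very thick] (36,12) -- (40,16);
      \draw[dotted] (4,4) -- (4,0) (16,12) -- (16,0) (20,4) -- (20,0) (36,16) -- (36,12);
      \foreach \x in {0,4,16,20} {
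        \node at (\x,0) {$\bullet$};
        \node[below] at (\x,-0.5) {$\x$};
      }
    \end{tikzpicture}
  \end{center}
  \caption{The function $g$ for $N=4$, $m=2$ and $\rho=1$. Its zeros are the
    numbers $4z_1+16z_2$ with $z\in\{0,1\}^2$.}
  \label{fig:digits}
\end{figure}

  Write $u=u_0+\sum_{j=1}^{m+1}d_jN^j$ with $0\leq u_0<N$ and integers
  $d_j\geq0$, where $d_j<N$ for $j\leq m$. The factor of $B_j$ in $g$ equals
  $\min\{d_j,1\}+\sum_{i>j}d_iN^{i-j-1}$. With \eqref{eq:rates} we obtain
  \[
    g(u)=\rho u_0+\sum_{j=1}^mB_j\max\{d_j-1,0\}+\bar\sigma N^{m+1}d_{m+1}\geq0 .
  \]
  A minimizer $u$ of $f_q$ satisfies $g(u)\leq\nu$, because $g(0)=0$ and
  $0\leq\Pi_q\leq\nu$. We have $\rho\geq1/2$, and all $B_j$ as well as
  $\bar\sigma N^{m+1}$ are at least $N/2>\nu$. Hence $u$ has the form
  \eqref{eq:good}. On the other hand, $g$ vanishes at all points
  \eqref{eq:good} with $u_0=0$. With $K=K_1+K_2$, inequality \eqref{eq:pi}
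  therefore yields
  \begin{equation}
    \label{eq:ideal}
    0\leq\min f_q-K-v(q)\leq1/16 .
  \end{equation}

  \medskip\noindent\emph{Periods.}
  Denote the weights, frequencies and phases of $f_q$ by $C_i$, $\bar\omega_i$
  and $\alpha_i+q\beta_i$. Let $\Lambda=N^{m+1}$. Then
  $\bar\omega_i\geq1/\Lambda$ and $\max\{1,K\}\leq Z\leq\nu+2N^m\leq\Lambda$.
  Put
  \[
    x_0=400\Lambda^2,\qquad T=200\Lambda x_0 .
  \]
  Lemma~\ref{lem:tuning} with $L_1=x_0$ and $L_2=T$ gives frequencies
  $\omega_i\in[\bar\omega_i,\bar\omega_i+2/x_0]$ with
  \[
    \omega_ix_0\equiv-\alpha_i+e_i,\qquad\omega_iT\equiv-\beta_i\pmod1,
    \qquad0\leq e_i\leq\frac1{100\Lambda}.
  \]
  Let $H$ consist of the synchronous tasks with execution times $C_i$ and
  periods $1/\omega_i\leq\Lambda$. Its utilization $1-\sigma$ is at most
  $1-\bar\sigma+2Z/x_0\leq(3\nu+m+1)/N\leq c$.

  The number $\Gamma(x_q)$ is the minimum of the profile with weights $C_i$,
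  frequencies $\omega_i$ and phases
  $-\omega_ix_q\equiv\alpha_i+q\beta_i-e_i$. The second congruence above is
  exact, so the error does not grow with $q$. We compare this profile with $f_q$
  by Lemma~\ref{lem:perturb}, using $u^*=2\Lambda$ and $\eta=1/48$. The
  hypotheses hold because
  \[
    |\sigma-\bar\sigma|u^*\leq\frac{4\Lambda^2}{x_0}=\frac1{100}
    \qquad\text{and}\qquad
    |\omega_i-\bar\omega_i|u^*+e_i\leq\frac1{50\Lambda}.
  \]
  Thus $|\Gamma(x_q)-\min f_q|\leq1/16$, and \eqref{eq:ideal} gives the claim.
  The construction uses polynomially many rationals, each of polynomial size.
\end{proof}

\section{Sporadic tasks have no pseudo-polynomial test}

The numbers in the previous section are exponentially large. The next theorem
describes what happens if they are small.

\begin{theorem}
  \label{thm:unary}
  For synchronous or sporadic tasks with arbitrary deadlines and parameters
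  written in unary, \textsc{Fixed-Priority Schedulability} is $coNP$-complete.
\end{theorem}

Large numbers are indeed needed for Theorem~\ref{thm:main}, unless $NP=coNP$. If
the deadlines are polynomially bounded, then a witness can be checked by trying
all integers $t\in[r,r+D]$, so the problem is in $coNP$.

For the lower bound we use tasks whose periods are almost equal. Over a long
time they drift through all relative positions, although they look periodic in
any short window. The position that maximizes $\Gamma$ is one in which their
jobs fit together without overlap, and finding it is a packing problem. We
reduce from the following problem, which is $NP$-complete because it contains
\textsc{3-Partition}~\cite{GJ79}.
\begin{quote}
  \textsc{Exact Packing}

  \begin{tabular}{ll}
    Given: & positive integers $k$, $B$ and $a_1,\dots,a_n\leq B$ in unary, with $\sum_ia_i=kB$\\
    Decide: & can the $a_i$ be split into $k$ groups of sum $B$?
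  \end{tabular}
\end{quote}
Put $L=k(B+1)$, $a_0=1$, $L_0=B+1$ and $L_i=L$ for $i\geq1$. Then
$\sum_{i=0}^na_i/L_i=1$. For $\varphi\in\R^{n+1}$ define
\[
  \Psi_\varphi(t)=\sum_{i=0}^na_i\{\varphi_i-t/L_i\},
  \qquad
  \mu=\frac12\sum_{i=0}^na_i-\frac1{2L}\Big(k+\sum_{i=1}^na_i^2\Big).
\]
Since $\sum_{i\geq1}a_i^2\leq kB^2$, we have $\mu\geq(kB+1-B)/2\geq1/2$.

\begin{lemma}
  \label{lem:packing}
  For a Yes-instance of \textsc{Exact Packing}, there is a $\varphi$ with
  $\min\Psi_\varphi=\mu$. For a No-instance, $\min\Psi_\varphi\leq\mu-1/L$ for
  all $\varphi$.
\end{lemma}
\begin{proof}
  Think of a job of length $a_i$ as being released at each time in
  $L_i(\varphi_i+\Z)$, and call the jobs with $i=0$ \emph{separators}. The
  function $\Psi_\varphi$ has period $L$ and slope $-1$, and it jumps up by
  $a_i$ immediately after each such release. Let $t_0$ be a minimizer. For
  $t\geq t_0$, the work released in $[t_0,t)$ equals
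  $t-t_0+\Psi_\varphi(t)-\Psi_\varphi(t_0)\geq t-t_0$.

  Starting at $t_0$, process the jobs released in $[t_0,t_0+L)$ in order of
  release. The processor is never idle before $t_0+L$, and the unfinished work
  at time $t$ is $\Psi_\varphi(t)-\Psi_\varphi(t_0)$. A job of length $a$ that
  waits for a time $w$ contributes $aw+a^2/2$ to the integral of this function.
  The mean of $\Psi_\varphi$ is $\frac12\sum_{i=0}^na_i$, and hence
  \[
    \min\Psi_\varphi=\mu-\frac1L\sum_{\text{jobs}}aw .
  \]

  For a Yes-instance, lay the $k$ groups end to end on $[0,L)$, each preceded by
  a separator, and release every job at its left endpoint. Then $\Psi_\varphi$
  takes its minimum at all release times, and no job waits.

  Conversely, suppose that every separator waits for less than one time unit.
  The starting times of two consecutive separators differ by an integer, and
  their release times differ by $B+1$. So the starting times also differ by
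  $B+1$, and the jobs processed between them have total length $B$. This gives
  $k-1$ groups of sum $B$, and the remaining items form the last group. For a
  No-instance, some separator must therefore have $w\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
  It remains to prove hardness. Put
  \[
    R=4L^2,\qquad\sigma=\frac1R,\qquad\delta=\frac1{400RL^2},\qquad\eta=\frac1{50L}.
  \]
  We need an integer $P\geq200L^2$ and distinct primes
  $p_0,\dots,p_n\in[P,(1+\delta)P]$. The interval $[X,2X]$ contains
  $\Omega(X/\log X)$ primes. For a suitable polynomially large $X$, one of its
  $1/\delta$ subintervals of length $\delta X$ thus contains $n+1$ primes, and
  we find them by exhaustive search.

  Let $H$ consist of the synchronous tasks with
  \[
    C_i=(R-1)a_ip_i,\qquad T_i=RL_ip_i,\qquad D_i=RZ\qquad(i=0,\dots,n),
  \]
  where $Z=\sum_iC_i$. Its utilization is exactly $1-\sigma$. These tasks meet
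  their deadlines by Lemma~\ref{lem:tests}(1): for $t=(q-1)T_i+RZ$ we have
  \[
    qC_i+\sum_{j<i}C_j\lceil t/T_j\rceil\leq(1-\sigma)t+Z\leq t .
  \]
  Append a task with offset $0$, execution time $1$, period $R$ and deadline
  \[
    D=R+\Big\lfloor R^2P\Big((1-\sigma)\mu-\frac1{4L}\Big)\Big\rfloor .
  \]
  All parameters are positive integers of polynomial magnitude. Let
  $x_q=(q-1)R+D$. By Lemma~\ref{lem:tests}(1) and \eqref{eq:gamma}, the last
  task meets its deadlines if and only if $\Gamma(x_q)\leq\sigma(D-R)$ for all
  $q\geq1$. We write this as
  \begin{equation}
    \label{eq:threshold}
    \frac{\Gamma(x_q)}{RP}\leq\tau,
    \qquad\text{where}\qquad
    (1-\sigma)\mu-\frac1{2L}\leq\tau=\frac{D-R}{R^2P}\leq(1-\sigma)\mu-\frac1{4L}.
  \end{equation}

  Let $\lambda_i=p_i/P\in[1,1+\delta]$. Measuring time in units of $RP$, we see
  that $\Gamma(x_q)/(RP)$ is the minimum of the profile with weights
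  $(1-\sigma)\lambda_ia_i$, frequencies $1/(\lambda_iL_i)$ and phases
  $-x_q/T_i$. We compare it with the profile
  \[
    f_\varphi(u)=\sigma u+(1-\sigma)\Psi_\varphi(-u),
  \]
  where each $\varphi_i$ is within $1/P$ of $-x_q/T_i$ modulo $1$. Both profiles
  have linear coefficient $\sigma$. Lemma~\ref{lem:perturb} applies with
  $u^*=2RL$, because the weights differ by at most $\delta L\leq\eta$ in total
  and
  \[
    \frac{\delta}{L_i}\,u^*+\frac1P\leq\frac\eta{2L_i}\leq\frac{\eta}{\lambda_iL_i}.
  \]
  Since $\Psi_\varphi$ has period $L$, the minimum of $f_\varphi$ exceeds
  $(1-\sigma)\min\Psi_\varphi$ by an amount in $[0,\sigma L]$. Therefore
  \begin{equation}
    \label{eq:sandwich}
    (1-\sigma)\min\Psi_\varphi-3\eta
    \leq\frac{\Gamma(x_q)}{RP}
    \leq(1-\sigma)\min\Psi_\varphi+\frac1{4L}+3\eta .
  \end{equation}

  For a No-instance, take $\varphi_i=-x_q/T_i$. By Lemma~\ref{lem:packing} and
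  $\sigma\leq1/16$, the right side of \eqref{eq:sandwich} is at most
  \[
    (1-\sigma)\mu-\Big(\frac{15}{16}-\frac14-\frac3{50}\Big)\frac1L
    <(1-\sigma)\mu-\frac1{2L}.
  \]
  So \eqref{eq:threshold} holds for every $q$, and all deadlines are met.

  For a Yes-instance, take $\varphi$ from Lemma~\ref{lem:packing}. If $q=1+Lj$
  with an integer $j\geq0$, then
  \[
    -\frac{x_q}{T_i}=-\frac D{T_i}-\frac{j\,(L/L_i)}{p_i}.
  \]
  The $p_i$ are distinct primes larger than $L$. By the Chinese remainder
  theorem, some $j$ brings all these phases within $1/P$ of $\varphi_i$ modulo
  $1$. For this $q$, the left side of \eqref{eq:sandwich} is
  $(1-\sigma)\mu-3/(50L)>\tau$, and a deadline is missed.
\end{proof}

\end{document}
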